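\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\newcommand{\homcomplex}{\mathit{Hom}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cond}[1]{\textnormal{(#1)}}
\newcommand{\pure}{\textnormal{(F$_0$)}}
\newcommand{\tri}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title[Total acyclicity and Ding modules]{On total acyclicity and Ding modules over coherent and arbitrary rings}
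\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that over a Ding-Chen ring the cycles of every exact complex of projective, injective or flat modules are Ding modules. We determine all coherent rings with this property. They are the rings over which every finitely presented module, on either side, has a morphism to a perfect complex that is injective on homology. More precisely, five total acyclicity conditions form a chain of implications over any ring, and we prove that they are equivalent over every coherent ring. We then show that none of the four implications can be reversed in general. This answers a question of Wang, Li, Hu and Zhu. The examples include a Ding projective module that is not Gorenstein flat, and a countable ring over which all exact complexes of projective left modules are contractible while some exact complex of injective right modules is not totally acyclic.
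\end{abstract}

\maketitle

\section{introduction}\label{sec-intro}

Over an Iwanaga-Gorenstein ring, an exact complex of projective, injective or flat modules is automatically totally acyclic. Gillespie~\cite[Theorem~1.1]{gillespie} extended this to Ding-Chen rings, the coherent rings having finite absolutely pure dimension over themselves on both sides. The injective case is due to \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Prop.~7.9]{stovicek}. The conclusion of Gillespie's theorem is stronger than total acyclicity: the test modules may be flat instead of projective, and absolutely pure instead of injective. So the cycles are Ding modules, and not merely Gorenstein modules. This distinction is now known to be real. There are coherent rings with Gorenstein projective modules that are not Ding projective~\cite{zhang1,zhang2}, even Noetherian ones~\cite{zhang-dai}, and coherent rings with Gorenstein injective modules that are not Ding injective~\cite{dai-hu}.

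Here we ask which rings satisfy the conclusion of Gillespie's theorem, and which parts of that conclusion imply the others. For a ring $R$, consider the following conditions.
\begin{itemize}
\item[(DI)] $\Hom_R(A,I)$ is exact for every exact complex $I$ of injective right modules and every absolutely pure right module $A$.
\item[(I)] The same holds for every injective $A$.
\item[(F)] $E\otimes_RF$ is exact for every exact complex $F$ of flat left modules and every injective right module $E$.
\item[(DP)] $\Hom_R(P,N)$ is exact for every exact complex $P$ of projective left modules and every flat left module $N$.
\item[(P)] The same holds for every projective $N$.
\end{itemize}
By character duality and a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek, recalled in Section~\ref{sec-prelim}, every ring satisfies
\begin{equation}\label{eq-chain}
\cond{DI}\Longrightarrow\cond{I}\Longrightarrow\cond{F}\Longrightarrow\cond{DP}\Longrightarrow\cond{P}.
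\end{equation}

For commutative Noetherian rings the conditions are equivalent and say that $R$ is locally Gorenstein. This is due to Christensen and Kato~\cite{christensen-kato}, following Iyengar and Krause~\cite{iyengar-krause} and Murfet and Salarian~\cite{murfet-salarian}. Noncommutative rings are studied by Estrada, Fu and Iacob~\cite{estrada-fu-iacob} and by Wang, Li, Hu and Zhu~\cite{wlhz}, whose paper is the closest to this one. They prove that (F) implies (I) over right Noetherian rings~\cite[Prop.~2.4]{wlhz}, and they ask whether (P) always implies (F). They obtain that implication when all Gorenstein projective modules are Gorenstein flat, a hypothesis which can fail for Noetherian rings~\cite[Theorem~D]{zhang-dai}. Our first result needs only coherence.

\begin{theorem}\label{thm-1}
Let $R$ be a ring.
\begin{enumerate}
\item If $R$ is right coherent, then \cond{DI}, \cond{I}, \cond{F} and \cond{DP} are equivalent. They hold if and only if every finitely presented right module $M$ has a morphism $M\to Q$ in the derived category such that $Q$ is perfect and $M\to H_0Q$ is injective.
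\item If $R$ is left coherent, then \cond{F}, \cond{DP} and \cond{P} are equivalent.
\end{enumerate}
So all five conditions are equivalent over a two-sided coherent ring. Such a ring satisfies the three conclusions of~\cite[Theorem~1.1]{gillespie} if and only if the criterion in \textnormal{(1)} holds on both sides, and then its Gorenstein modules and its Ding modules agree.
\end{theorem}

One would like to remove the coherence hypotheses. Our second result shows that this is impossible for every one of the implications in~\eqref{eq-chain}.

\begin{theorem}\label{thm-2}
There exist
\begin{enumerate}
\item a right coherent ring satisfying \cond{P} but not \cond{DP};
\item a ring satisfying \cond{DP} but not \cond{F};
\item a ring satisfying \cond{I} but not \cond{DI};
\item a countable ring satisfying \cond{F} but not \cond{I}.
\end{enumerate}
The first three rings have cardinality $\aleph_\omega$.
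\end{theorem}

Thus the question of~\cite{wlhz} has a positive answer for left coherent rings and a negative answer for right coherent rings. The ring in (2) has a Ding projective module that is not Gorenstein flat. Over the ring in (4), every exact complex of projective left modules is contractible. For a right coherent ring this would force every exact complex of injective right modules to be contractible~\cite[Theorem~0]{cet}, so coherence is needed in that result too. The cardinalities in (1), (2) and (4) are the least possible; see the remark in Section~\ref{sec-coherent}. We do not know whether the cardinality in (3) can be lowered.

The proof of Theorem~\ref{thm-1} rests on a description of (F) by complexes of finitely generated free modules, valid over any ring. The difficulty in Theorem~\ref{thm-2} is that one must control \emph{all} exact complexes over the ring, besides constructing a bad one. For (1)--(3) we start from an extension of Boolean rings found by Dai and Hu~\cite{dai-hu}. For (4) we use a diagonal argument from infinite-dimensional topology.

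Section~\ref{sec-prelim} collects the facts we need. The description of (F) is in Section~\ref{sec-perfect}, and Theorem~\ref{thm-1} is proved in Section~\ref{sec-coherent}. Section~\ref{sec-projective} contains the two projective examples. Sections~\ref{sec-injective} and~\ref{sec-flat} prove parts (3) and (4) of Theorem~\ref{thm-2}.

\section{preliminaries}\label{sec-prelim}

Rings have an identity. We write $M^+=\Hom_\Z(M,\Q/\Z)$ and $M^*=\Hom_R(M,R)$.

\subsection{Chain complexes}\label{subsec-complexes}
Differentials lower degree, $\Sigma$ is the suspension, and $\homcomplex$ is the total hom-complex. A \emph{perfect} complex is a bounded complex of finitely generated projective modules. A complex of free modules is \emph{semi-free} if it has a well-ordered homogeneous basis in which the boundary of each element is a combination of earlier ones. Such a complex is K-projective and is a directed union of perfect subcomplexes.

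Every complex $K$ has a semi-free resolution $P\to K$, built in countably many stages by adjoining generators that kill the homology of the mapping cone. If $R$ is left coherent and $K$ consists of countably generated free left modules, then $P$ can be given a countable basis. Indeed, the kernel of a map between countably generated free left modules is then countably generated.

\subsection{Gorenstein and Ding modules}
A module is \emph{Gorenstein projective} (resp.\ \emph{Ding projective}) if it is a cycle of an exact complex $P$ of projectives with $\Hom_R(P,N)$ exact for all projective (resp.\ flat) $N$. \emph{Gorenstein injective} and \emph{Ding injective} modules are defined dually, with injective and absolutely pure test modules. A module is \emph{Gorenstein flat} if it is a cycle of an exact complex $F$ of flat modules with $E\otimes_RF$ exact for all injective $E$. The functors $\Tor_1^R(E,-)$ vanish on Gorenstein flat modules.

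If $P$ is an exact complex of projectives and $E\otimes_RP$ is exact for all injective $E$, then $\Hom_R(P,N)$ is exact for all flat $N$, by~\cite[Theorem~4.4]{saroch-stovicek}. So (F) implies (DP). The isomorphism $(E\otimes_RF)^+\cong\Hom_R(E,F^+)$ shows that (I) implies (F). The other implications in~\eqref{eq-chain} are trivial.

\subsection{Direct limits}
A class is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences. By~\cite[Prop.~3.2]{gillespie}, which is based on~\cite[Prop.~5.3]{stovicek}, a thick class that is the left half of a cotorsion pair in a Grothendieck category is closed under direct limits.

\begin{lemma}\label{lem-limits}
Let $I$ be a complex of injective modules. The class of complexes $C$ with $\homcomplex(C,I)$ exact is thick, is closed under direct limits, and contains all bounded exact complexes. If $I$ is exact, it also contains all flat modules.
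\end{lemma}

\begin{proof}
The class is thick because $\homcomplex(-,I)$ is an exact functor. It is the left $\Ext^1$-orthogonal of $\{\Sigma^nI\}_{n\in\Z}$ in the category of complexes, so it is closed under direct limits. A bounded exact complex is a finite extension of contractible complexes, and a flat module is a direct limit of free modules.
\end{proof}

\subsection{Triangular matrix rings}\label{subsec-triangular}
Let $T=\tri{R_1}{M}{R_2}$, where $M$ is an $R_1$-$R_2$-bimodule; see~\cite{fgr} for the following facts. A left $T$-module is a pair $X=(X_1,X_2)$ with a map $M\otimes_{R_2}X_2\to X_1$, whose cokernel we denote by $\overline X_1$. It is flat (resp.\ projective) if and only if this map is injective and $\overline X_1$ and $X_2$ are flat (resp.\ projective). In that case there is a natural exact sequence
\begin{equation}\label{eq-triangular}
0\to(M\otimes_{R_2}X_2,X_2)\to X\to(\overline X_1,0)\to0.
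\end{equation}
For all $N$ and $X$ we have $\Ext^i_T((N,0),X)\cong\Ext^i_{R_1}(N,X_1)$. A right $T$-module is a pair $(Y_1,Y_2)$ with a map $Y_1\otimes_{R_1}M\to Y_2$. The functors $E\mapsto(E,0)$ and $E\mapsto(\Hom_{R_2}(M,E),E)$ are right adjoint to $Y\mapsto Y_1$ and $Y\mapsto Y_2$, so they preserve injectives.

\subsection{Pure exact complexes}
We say $R$ satisfies \pure{} if every exact complex $F$ of flat left modules is \emph{pure exact}, meaning that $N\otimes_RF$ is exact for all right modules $N$. Clearly \pure{} implies (F).

\begin{lemma}\label{lem-pure}
\begin{enumerate}
\item A polynomial ring in any number of variables over a Boolean ring satisfies \pure.
\item If $R_1$ and $R_2$ satisfy \pure, then so does $\tri{R_1}{M}{R_2}$.
\item If $R$ satisfies \pure, then every complex of projective left modules is K-projective. In particular the exact ones are contractible.
\end{enumerate}
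\end{lemma}

\begin{proof}
(1) A finitely presented module is obtained by flat base change from a polynomial ring in finitely many variables over a finite Boolean ring. So it has finite flat dimension, and tensoring with it preserves the exactness of $F$. Now pass to direct limits.

(2) Let $X$ be an exact complex of flat modules. Then $X_2$ is pure exact, so $M\otimes_{R_2}X_2$ is exact. Hence $\overline X_1$ is exact, and therefore pure exact. Now use~\eqref{eq-triangular}.

(3) The cone of a semi-free resolution of the given complex is a pure exact complex of projectives. Such complexes are contractible~\cite[Remark~2.15]{neeman}.
\end{proof}

\section{Exact complexes of flat modules and perfect complexes}\label{sec-perfect}

In this section $R$ is any ring.

\begin{definition}
A \textbf{test complex} is a complex $L=(\cdots\to L_1\to L_0\to0)$ of finitely generated free right modules. It need not be exact anywhere. For each test complex choose a semi-free resolution $P\to L^*$, and let $X_L$ be its cone. This is an exact complex of free left modules.
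\end{definition}

The complexes $L^*$ are, up to suspension, Neeman's generators of the homotopy category of projective modules. The approximation step in the next proof also goes back to~\cite{neeman}.

\begin{proposition}\label{prop-criterion}
The following are equivalent.
\begin{enumerate}
\item $R$ satisfies \cond{F}.
\item $E\otimes_RX_L$ is exact for all injective right modules $E$ and test complexes $L$.
\item Every test complex $L$ has a chain map $L\to Q$ such that $Q$ is perfect and $H_0L\to H_0Q$ is injective.
\item $A\otimes_RF$ is exact for all absolutely pure right modules $A$ and all exact complexes $F$ of flat left modules.
\end{enumerate}
\end{proposition}

\begin{proof}
If $E$ is injective and $K$ is a complex of finitely generated projective right modules, then naturally
\[
H_0(E\otimes_RK^*)\cong H_0\Hom_R(K,E)\cong\Hom_R(H_0K,E).
\]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are trivial.

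(2)$\Rightarrow$(3). Choose an embedding $\iota\colon H_0L\to E$ with $E$ injective, and view it as an element of $H_0(E\otimes_RL^*)$. By (2) it comes from $H_0(E\otimes_RP)$, hence from $H_0(E\otimes_RP')$ for a perfect subcomplex $P'\subseteq P$. Dualizing $P'\to L^*$ gives a chain map $L\to Q=(P')^*$ such that $\iota$ factors through $H_0L\to H_0Q$. So this map is injective.

(3)$\Rightarrow$(1). Let $F$ be an exact complex of flat modules, let $E$ be injective, and let $z$ be a cycle of $E\otimes_RF$, say of degree zero. Each $F_i$ is a direct limit of finitely generated free modules. So $z$ is the image of some $z'\in E\otimes_RK_0$ under a map $K_0\to F_0$ with $K_0$ finitely generated free. For the same reason $K_0\to F_{-1}$ factors through a finitely generated free module $K_{-1}$ in such a way that $z'$ maps to zero in $E\otimes_RK_{-1}$. Inductively, factor the induced map from the cokernel of $K_{-i+1}\to K_{-i}$ to $F_{-i-1}$ through a finitely generated free module $K_{-i-1}$.

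We obtain a test complex $L=K^*$ and a chain map $L^*\to F$ taking the cycle $z'$ to $z$. Choose $L\to Q$ as in (3). Since $E$ is injective, the class of $z'$ comes from $H_0(E\otimes_RQ^*)$. But $Q^*\to L^*\to F$ is null homotopic, because $Q^*$ is perfect and $F$ is exact. So $z$ is a boundary.

(1)$\Rightarrow$(4). An embedding of $A$ in an injective module $E$ is pure, so it is a direct limit of split monomorphisms. Hence $H_*(A\otimes_RF)\to H_*(E\otimes_RF)$ is injective.
\end{proof}

\section{Applications to coherent rings}\label{sec-coherent}

We now prove Theorem~\ref{thm-1}, one side at a time.

\begin{theorem}\label{thm-right}
If $R$ is right coherent, then \cond{DP} implies \cond{DI}.
\end{theorem}

\begin{proof}
If $E$ is an injective right module, then $E^+$ is flat by coherence. So $(E\otimes_RX_L)^+\cong\Hom_R(X_L,E^+)$ is exact, and all the statements of Proposition~\ref{prop-criterion} hold.

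Let $A$ be absolutely pure, and let $C$ be the cone of a projective resolution $G\to A$. For an exact complex $I$ of injectives, $\homcomplex(G,I)$ is exact, so we must show that $\homcomplex(C,I)$ is exact. By Lemma~\ref{lem-limits} it suffices to write $C$ as a direct limit of bounded exact complexes.

First, $C\otimes_RK$ is exact for every complex $K$ of flat left modules. This is true for semi-free $K$ because $C$ is exact. It is true for exact $K$ because $G\otimes_RK$ and $A\otimes_RK$ are then exact, the latter by Proposition~\ref{prop-criterion}(4). The general case follows by taking a semi-free resolution.

Now let $f\colon Y\to C$ be a chain map, where $Y$ is a bounded complex of finitely presented modules. By coherence there is a quasi-isomorphism $p\colon L\to Y$ with each $L_i$ finitely generated free and $L_i=0$ for $i\ll0$. The exact complex $C\otimes_RL^*$ is isomorphic to the subcomplex of $\homcomplex(L,C)$ formed by the maps that vanish on almost all $L_i$. It contains the cycle $fp$. So there are a null homotopy $h$ of $fp$ and an integer $n$ with $h(L_i)=0$ and $Y_i=0$ for all $i\geq n$. Both $p$ and $h$ factor through the truncation
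\[
L'=(0\to L_n/B_nL\to L_{n-1}\to L_{n-2}\to\cdots),
\]
and the induced map $p'\colon L'\to Y$ is a quasi-isomorphism. Since $fp'$ is null homotopic, $f$ factors through $\cone(p')$, which is a bounded exact complex of finitely presented modules.

In a locally finitely presented additive category, let $\mathcal B$ be a class of finitely presented objects closed under finite sums. If every map from a finitely presented object to $C$ factors through $\mathcal B$, then $C$ is a direct limit of objects of $\mathcal B$~\cite[\S4.1]{crawley-boevey}. Applied to the category of complexes, this completes the proof.
\end{proof}

For the other side, Proposition~\ref{prop-criterion} reduces the problem to countably presented modules. There a standard Mittag-Leffler argument applies; compare~\cite{bazzoni-herbera} and~\cite[\S2]{zhang-dai}.

\begin{theorem}\label{thm-left}
If $R$ is left coherent, then \cond{P} implies \cond{F}.
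\end{theorem}

\begin{proof}
We verify Proposition~\ref{prop-criterion}(2). By Section~\ref{subsec-complexes} we may choose $X=X_L$ with countably generated terms. Put $N=Z_nX$. We must show that $E\otimes_RN\to E\otimes_RX_n$ is injective for each injective $E$. By (P), we have $\Ext^1_R(N,R^{(\N)})=0$, and every map $N\to R$ extends to $X_n$.

The module $N$ is countably presented, so it is the direct limit of a sequence $N_0\to N_1\to\cdots$ of finitely presented modules. The exact sequence $0\to\bigoplus N_i\to\bigoplus N_i\to N\to0$ embeds $\varprojlim^1(N_i^*)^{(\N)}$ in $\Ext^1_R(N,R^{(\N)})=0$. The vanishing of this $\varprojlim^1$ is equivalent to the Mittag-Leffler condition for the tower $(N_i^*)$~\cite[Corollary~6]{emmanouil}. Thus for each $i$ there is $j\geq i$ such that $N_j^*$ and $N^*$ have the same image in $N_i^*$.

Suppose $z\in E\otimes_RN$ maps to zero in $E\otimes_RX_n$. Then $z$ is killed by $E\otimes_Rg$ for every $g\in N^*$. Represent $z$ by $z_i\in E\otimes_RN_i\cong\Hom_R(N_i^*,E)$. Then $z_i$ vanishes on the image of $N^*$, hence on the image of $N_j^*$. So $z_i$ maps to zero in $E\otimes_RN_j$, and $z=0$.
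\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The equivalences follow from~\eqref{eq-chain} and Theorems~\ref{thm-right} and~\ref{thm-left}. Over a right coherent ring each finitely presented right module is resolved by a test complex, so Proposition~\ref{prop-criterion}(3) gives the stated criterion. Conversely, if $L$ is a test complex, a composite $L\to H_0L\to Q$ in the derived category is represented by a chain map. Finally, the three conclusions of~\cite[Theorem~1.1]{gillespie} are (DP) for $R$, (DI) for $R^{\mathrm{op}}$, and Proposition~\ref{prop-criterion}(4) for $R$.
\end{proof}

\begin{example}
The criterion holds when every finitely presented module embeds in a finitely presented module of finite projective dimension. This is so over Iwanaga-Gorenstein rings, and hence, by flat base change from the rings $S[x_1,\dots,x_n]$, over the coherent ring $R=S[x_1,x_2,\dots]$ for any nonzero Iwanaga-Gorenstein ring $S$. This ring is not Ding-Chen, since $\Ext^n_R(R/(x_1,\dots,x_n),R)\neq0$ for all $n$.
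\end{example}

\begin{remark}
Zhang and Dai prove that a Gorenstein projective module is Gorenstein flat if it has a projective resolution whose terms each have fewer than $\aleph_\omega$ generators~\cite[Theorem~B]{zhang-dai}. If $|R|<\aleph_\omega$, then $X_L$ can be chosen of cardinality less than $\aleph_\omega$. Their theorem and Proposition~\ref{prop-criterion} then show that (P) implies (F). So the cardinalities in Theorem~\ref{thm-2}(1) and (2) are minimal. The one in (4) is minimal because finite rings are coherent.
\end{remark}

\section{Ding projective modules over arbitrary rings}\label{sec-projective}

From now on all rings are algebras over $k=\mathbb F_2$, so signs may be ignored. An unadorned $\otimes$ is taken over $k$. For $U=k$, the following lemma is due to Dai and Hu~\cite[Prop.~4.3]{dai-hu}. The rings and the argument are theirs. We give the proof because we need arbitrary free coefficients.

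\begin{lemma}\label{lem-boolean}
There are Boolean rings $\Lambda\subseteq\Gamma$ of cardinality $\aleph_\omega$ such that $\Ext^i_\Lambda(\Gamma,\Lambda\otimes U)=0$ for all $i\geq0$ and all vector spaces $U$.
\end{lemma}

\begin{proof}
Let $D_n$ be a set of cardinality $\aleph_n$, and let $B_n$ be the ring of functions $D_n\to k$ that are constant outside a finite set. Let $\chi\colon D_n\to k$ take each value $\aleph_n$ times. Let $\Lambda_n\subseteq\Gamma_n$ be the tensor product of $\aleph_n$ copies of $B_n\subseteq B_n[\chi]$. Put $\Lambda=\bigotimes_{n\geq0}\Lambda_n$ and $\Gamma=\bigotimes_{n\geq0}\Gamma_n$.

Let $\Phi$ be an additive functor on vector spaces such that each element of $\Phi(\Lambda_n)$ comes from a subspace of $\Lambda_n$ of dimension less than $\aleph_n$. We claim that every $\Lambda_n$-linear map $f\colon\Gamma_n\to\Phi(\Lambda_n)$ is zero. Since we may replace $f$ by $y\mapsto f(\gamma y)$ for $\gamma\in\Gamma_n$, it suffices to show $f(1)=0$. We can split off one tensor factor, $\Lambda_n=\Lambda'\otimes B_n$, so that $f(1)$ comes from some $\xi\in\Phi(\Lambda')$. For $d\in D_n$, let $\pi_d\colon\Phi(\Lambda_n)\to\Phi(\Lambda')$ be induced by evaluating this factor at $d$, and let $\epsilon_d$ be the characteristic function of $d$ in this factor. We have $\pi_d(\epsilon_du)=\pi_d(u)$ and $\epsilon_d\chi=\chi(d)\epsilon_d$. Hence $\pi_df(\chi)=\chi(d)\xi$. By the hypothesis on $\Phi$, the left side is independent of $d$ outside a set of cardinality less than $\aleph_n$. So $\xi=0$, proving the claim.

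Write $\Lambda_{<n}$ and $\Gamma_{<n}$ for the tensor products of the first $n$ factors. We show by induction that $\Ext^i_{\Lambda_{<n}}(\Gamma_{<n},\Lambda_{<n}\otimes U)=0$ for all $i<n$ and all $U$. There is an adjunction isomorphism
\[
\RHom_{\Lambda_{<n}\otimes\Lambda_n}(\Gamma_{<n}\otimes\Gamma_n,-)\cong\RHom_{\Lambda_n}(\Gamma_n,\RHom_{\Lambda_{<n}}(\Gamma_{<n},-)).
\]
So, given the statement for $n$, the groups for $n+1$ vanish in degrees below $n$, and the group in degree $n$ is $\Hom_{\Lambda_n}(\Gamma_n,\Phi(\Lambda_n))$, where
\[
\Phi(U')=\Ext^n_{\Lambda_{<n}}(\Gamma_{<n},\Lambda_{<n}\otimes U'\otimes U).
\]
The claim applies to $\Phi$, because $\Gamma_{<n}$ has a resolution by free modules of rank less than $\aleph_n$. This completes the induction. The same adjunction, with all the remaining factors in place of $\Lambda_n$ and $\Gamma_n$, proves the lemma for $i<n$, and $n$ is arbitrary.
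\end{proof}

Triangular matrix rings were used in~\cite{zhang2} to separate Gorenstein projective from Gorenstein flat modules. The next construction is arranged so that all exact complexes of projectives can be described.

Let $S$ be a $k$-algebra satisfying \pure, and let $G\to N$ be a free resolution of a left $S$-module. Let $D=k[\varepsilon]/(\varepsilon^2)$, and make $M=\bigoplus_iG_i$ an $S$-$D$-bimodule by letting $\varepsilon$ act as the differential. Put $T(S,N)=\tri{S}{M}{D}$.

\begin{proposition}\label{prop-T}
Let $T=T(S,N)$.
\begin{enumerate}
\item $T$ satisfies \cond{P} (resp.\ \cond{DP}) if and only if $\Ext^i_S(N,F)=0$ for all $i\geq0$ and all projective (resp.\ flat) $S$-modules $F$.
\item If $E\otimes_SN\neq0$ for some injective right $S$-module $E$, then some exact complex of projective left $T$-modules has a cycle that is not Gorenstein flat. In particular \cond{F} fails.
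\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_\infty=(\cdots\xrightarrow{\varepsilon}D\xrightarrow{\varepsilon}D\xrightarrow{\varepsilon}\cdots)$. Then $M\otimes_DD_\infty\cong\bigoplus_{j\in\Z}\Sigma^jG$. The ring $D$ is self-injective and every $D$-module is a sum of copies of $k$ and $D$. So every exact complex of free $D$-modules is homotopy equivalent to a sum of copies of $D_\infty$.

Let $X=(X_1,X_2)$ be an exact complex of projective $T$-modules. Then $\overline X_1$ is isomorphic in the derived category to $\Sigma M\otimes_DX_2$, hence to a sum of suspensions of $N$. It is K-projective by Lemma~\ref{lem-pure}. For a $T$-module $F$, sequence~\eqref{eq-triangular} gives an exact sequence
\[
0\to\Hom_S(\overline X_1,F_1)\to\Hom_T(X,F)\to\Hom_D(X_2,F_2)\to0.
\]
Suppose $F$ is projective (resp.\ flat). Then $F_2$ is free, hence injective, so the last complex is exact. Also $F_1$ is an extension of $\overline F_1$ by the free module $M\otimes_DF_2$, so it is projective (resp.\ flat). This proves the ``if'' part of (1).

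Now take for $X$ the cone of the inclusion
\[
(M\otimes_DD_\infty,0)\to(M\otimes_DD_\infty,D_\infty).
\]
It is an exact complex of projectives with $\overline X_1\cong\bigoplus_j\Sigma^jG$. Taking $F=(F_1,0)$ above proves the ``only if'' part of (1). For (2), the right $T$-module $(E,0)$ is injective, and $(E,0)\otimes_TX\cong E\otimes_S\overline X_1$ is not exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}\textnormal{(1)} and \textnormal{(2)}]
In both cases we use a resolution $G$ of cardinality $\aleph_\omega$.

(1) Let $T=T(\Lambda,\Gamma)$. It satisfies (P) by Lemma~\ref{lem-boolean}. It fails (DP) because $\Gamma$ is flat over $\Lambda$ and $\Hom_\Lambda(\Gamma,\Gamma)\neq0$. For right coherence we check that a product of flat left modules $F^j$ is flat. The $D$-module $\prod F^j_2$ is flat. The map $M\otimes_D\prod F_2^j\to\prod M\otimes_DF_2^j$ is injective, since $M$ is a sum of copies of $k$ and $D$. All $\Lambda$-modules are flat, so the criterion of Section~\ref{subsec-triangular} is met.

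(2) Let $\Lambda'=\Lambda[x_1,x_2,\dots]$, acting on $\Lambda$ and $\Gamma$ with each $x_i$ acting as zero. By Lemma~\ref{lem-pure} the ring $S=\tri{\Lambda'}{\Lambda}{k}$ satisfies \pure. Put $N=(\Gamma,0)$.

We have $\Ext^*_{\Lambda'}(\Gamma,F')=0$ for flat $F'$, because $x_1,x_2,\dots$ is an infinite weakly $F'$-regular sequence that annihilates $\Gamma$. We also have $\Ext^*_{\Lambda'}(\Gamma,\Lambda\otimes U)=0$. Indeed, the Koszul resolution shows that $\RHom_{\Lambda'}(\Gamma,\Lambda\otimes U)$ is a product of suspensions of $\RHom_\Lambda(\Gamma,\Lambda\otimes U)=0$. If $F$ is a flat $S$-module, then $F_1$ is an extension of a flat $\Lambda'$-module by $\Lambda\otimes F_2$. So $\Ext_S^*(N,F)=\Ext^*_{\Lambda'}(\Gamma,F_1)=0$, and $T(S,N)$ satisfies (DP).

On the other hand, $E=(\Hom_k(\Lambda,k),k)$ is an injective right $S$-module, and $E\otimes_SN=\Hom_k(\Lambda,k)\otimes_\Lambda\Gamma$ contains $\Hom_k(\Lambda,k)\neq0$. So $T(S,N)$ fails (F), and it has a Ding projective module that is not Gorenstein flat.
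\end{proof}

\section{Ding injective modules over arbitrary rings}\label{sec-injective}

We prove Theorem~\ref{thm-2}(3), keeping $\Lambda\subseteq\Gamma$ from Lemma~\ref{lem-boolean}. The idea is to build the extension $0\to\Lambda\to\Gamma\to\Gamma/\Lambda\to0$ into the syzygies over a new ring. The extension splits after tensoring with $\Gamma$, and this will give (I). Its middle term is killed by $\RHom_\Lambda(-,\Lambda)$, and this will give a complex violating (DI).

\subsection{The ring}
Fix a sequence $r_0,r_1,\dots$ of rational numbers in which every rational number occurs infinitely often. We call $a=(m,t)\in\N\times\Q$ a \emph{vertex} of \emph{level} $m$. For $a=(m,t)$ and $b=(m',s)$ put
\[
R_{ab}=\begin{cases}
\Lambda&\text{if $m'=m$ and $s\leq t$,}\\
\Lambda&\text{if $m'=m+1$ and $s<t$,}\\
\Gamma&\text{if $m=2n$, $m'=m+2$ and $s<t<r_n$,}\\
0&\text{otherwise.}
\end{cases}
\]
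Define $R_{ab}\times R_{bc}\to R_{ac}$ by multiplication in $\Gamma$ when $R_{ac}\neq0$, and as zero otherwise. If $R_{ab}$, $R_{bc}$, $R_{cd}$ and $R_{ad}$ are nonzero, then so are $R_{ac}$ and $R_{bd}$. Hence matrix multiplication makes $R_0=\bigoplus R_{ab}$ an associative $\Lambda$-algebra, with orthogonal idempotents $e_a=1\in R_{aa}$. Let $R=\Lambda\oplus R_0$ be the result of adjoining an identity. It has cardinality $\aleph_\omega$. Since $R_0$ has local units, $R/R_0=\Lambda$ is flat over $R$ on both sides. So every module annihilated by $R_0$ is flat.

Let $\Delta_m(t)$ be the quotient of $e_{(m,t)}R$ by its part in levels greater than $m$. It has a copy of $\Lambda$ at each vertex $(m,s)$ with $s\leq t$. Put
\[
\nabla_m(t)=\bigcup_{s<t}\Delta_m(s),\qquad P_m(t)=\varinjlim_{s<t}e_{(m,s)}R,
\]
where the transition maps are left multiplication by the elements $1\in R_{(m,s'),(m,s)}$. Then $P_m(t)$ is flat. Let $Y_m(t)$ be the kernel of the surjection $P_m(t)\to\nabla_m(t)$. All these modules are functorial in $t$, and the definition of $R$ gives the following.
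\begin{itemize}
\item[(a)] If $m$ is odd, or if $m=2n$ and $t>r_n$, then $Y_m(t)=\nabla_{m+1}(t)$.
\item[(b)] If $m=2n$ and $t\leq r_n$, then $Y_m(t)$ has $\Lambda$ at $(m+1,s)$ and $\Gamma$ at $(m+2,s)$ for each $s<t$. There is a natural exact sequence
\[
0\to P_{m+1}(t)\to Y_m(t)\to(\Gamma/\Lambda)\otimes_\Lambda\nabla_{m+2}(t)\to0.
\]
\end{itemize}

\subsection{Total acyclicity}

\begin{proposition}
The ring $R$ satisfies \cond{I}.
\end{proposition}

\begin{proof}
Let $I$ be an exact complex of injective right modules, and put
\[
H(N)=H_*\Hom_R(\Gamma\otimes_\Lambda N,I).
\]
Every injective module $E$ embeds in $\Gamma\otimes_\Lambda E$, so it is a summand of that module. It therefore suffices to show that $H(N)=0$ for all $N$. Recall that all $\Lambda$-modules are flat. By Lemma~\ref{lem-limits}, the class $\mathcal W$ of modules with $H(N)=0$ is thick, is closed under direct limits, and contains the flat modules. In particular it is closed under $L\otimes_\Lambda-$ for every $\Lambda$-module $L$.

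\emph{Step 1.} Fix $s<t$. Call $m$ \emph{good} if $H$ sends the inclusion
\[
L\otimes_\Lambda\nabla_m(s)\to L\otimes_\Lambda\nabla_m(t)
\]
to zero for every $\Lambda$-module $L$. Since the $P_m$ are flat, we may replace $\nabla_m$ by $Y_m$ in this definition. We show that every $m$ is good.

Suppose $m=2n$ and $s\leq r_n<t$. Then $Y_m(s)\to Y_m(t)$ factors through the projection $Y_m(s)\to\nabla_{m+1}(s)$. After tensoring with $\Gamma$, this projection factors through the map
\[
\Gamma\otimes_\Lambda Y_m(s)\to\Gamma\otimes_\Lambda P_{m+1}(s)
\]
given by the identity in level $m+1$ and by the multiplication $\Gamma\otimes_\Lambda\Gamma\to\Gamma$ in level $m+2$. The target is flat, and stays so after tensoring with $L$. So $m$ is good. By the choice of the $r_n$, this case supplies arbitrarily large good even integers.

In the remaining cases, either (a) applies to both $s$ and $t$, or (b) does. Under (a), $m$ is good if $m+1$ is. Under (b), $m$ is even, and it is good if $m+2$ is. Descending induction finishes the step.

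\emph{Step 2.} Choose rationals $t_0<t_1<\cdots$ converging to $t$. There is an exact sequence
\[
0\to\bigoplus_j\nabla_m(t_j)\xrightarrow{1-\mathrm{shift}}\bigoplus_j\nabla_m(t_j)\to\nabla_m(t)\to0.
\]
By Step 1, $H$ sends the first map to the identity. So $\nabla_m(t)\in\mathcal W$. The kernel of $e_{(m,t)}R\to\Delta_m(t)$ is either $\nabla_{m+1}(t)$ or an extension of it by $\Gamma\otimes_\Lambda\nabla_{m+2}(t)$. Hence $\Delta_m(t)\in\mathcal W$ for all $m$ and $t$.

\emph{Step 3.} Let $N$ be any right module. The quotient $N/NR_0$ is flat. The submodule $NR_0=\bigoplus_aNe_a$ is a directed union of submodules lying in finitely many levels, and these have finite filtrations whose factors lie in one level. A module lying in level $m$ is a direct limit of cokernels of maps between finite sums of the $\Delta_m(t)$. If $t_0<\dots<t_l$ are the rationals occurring in such a map, its cokernel has a finite filtration with factors of the form
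\[
L_0\otimes_\Lambda\Delta_m(t_0)\quad\text{and}\quad L_i\otimes_\Lambda\bigl(\Delta_m(t_i)/\Delta_m(t_{i-1})\bigr).
\]
These lie in $\mathcal W$, so $N\in\mathcal W$.
\end{proof}

\subsection{An absolutely pure test module}
The next result completes the proof of Theorem~\ref{thm-2}(3).

\begin{proposition}
The ring $R$ does not satisfy \cond{DI}.
\end{proposition}

\begin{proof}
Consider the flat left modules $F_m=\varinjlim_{s\to-\infty}Re_{(m,s)}$, whose transition maps are right multiplication by $1\in R_{(m,s),(m,s')}$. Right multiplication by $1\in R_{(m,s),(m+1,s-1)}$, and by the elements of $R_{(2n,s),(2n+2,s-1)}=\Gamma$ for $s<r_n$, defines maps
\[
\delta\colon F_m\to F_{m+1},\qquad\mu\colon\Gamma\otimes_\Lambda F_{2n}\to F_{2n+2}.
\]
We have $\delta^2=\mu(1\otimes-)$ on $F_{2n}$ and $\delta^2=0$ on $F_{2n+1}$. Any composite of these maps that raises the level by three or more is zero.

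Let $J$ be an injective resolution of the $\Lambda$-module $\Lambda$. Then $\Hom_\Lambda(\Gamma,J)$ is a complex of injectives, it vanishes in positive degrees, and it is exact by Lemma~\ref{lem-boolean}. So it is contractible. Choose a $\Lambda$-linear null homotopy $\sigma$ of the map $\Hom_\Lambda(\Gamma,J)\to J$ given by evaluation at $1$. Form the graded right $R$-module
\[
I=\prod_{m\geq0}\Sigma^m\Hom_\Lambda(F_m,J),
\]
whose components are injective. Define an $R$-linear map $h$ from the factor $2n+2$ to the factor $2n$ by
\[
h(\varphi)(x)=\sigma\bigl(\gamma\mapsto\varphi\mu(\gamma\otimes x)\bigr),
\]
and let $h$ be zero on the other factors. Let $d$ be induced by the differential of $J$, and let $\delta^*$ be precomposition with $\delta$. Then $d$ commutes with $\delta^*$, and $dh+hd=(\delta^*)^2$. The maps $h\delta^*$, $\delta^*h$ and $h^2$ are zero, as each involves a composite raising the level by at least three. So $d+\delta^*+h$ is a differential on $I$.

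For a right module $N$ put $N_m=N\otimes_RF_m=\varinjlim_sNe_{(m,s)}$. Then
\[
\Hom_R(N,I)=\prod_m\Sigma^m\Hom_\Lambda(N_m,J),
\]
with the induced differential. This is zero for $N=R/R_0$. For $N=e_{(m,t)}R$, the map $N_m\to N_{m+1}$ is the identity of $\Lambda$, the module $N_{m+2}$ is $\Gamma$ or $0$, and the other $N_j$ vanish. So, up to suspension, $\Hom_R(N,I)$ has the cone of the identity of $J$ as a subcomplex, with exact quotient $\Hom_\Lambda(N_{m+2},J)$. Since $R_0=\bigoplus_ae_aR$, we conclude that $I$ is exact.

Finally let $A=\bigcup_t\Delta_0(t)$. Then $A_0=\Lambda$ and $A_m=0$ for $m>0$, so $\Hom_R(A,I)=J$ is not exact. The modules $R_0A^+\cong\Lambda^+\otimes_\Lambda F_0$ and $A^+/R_0A^+$ are flat. Hence $A^+$ is flat and $A^{++}$ is injective. As $A$ is pure in $A^{++}$, it is absolutely pure.
\end{proof}

\section{Flat and injective complexes over a countable ring}\label{sec-flat}

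It remains to prove Theorem~\ref{thm-2}(4). The examples above depend on the size of $\aleph_\omega$. Here we use instead the infinite dimension of the Hilbert cube.

\subsection{A diagonal argument}
Let $C=\{0,1\}^\N$, let $Q=[0,1]^\N$, and let $X=C\times Q$. The next lemma adapts the construction of totally disconnected, strongly infinite-dimensional spaces in~\cite{rsw,pol}.

\begin{lemma}\label{lem-diagonal}
There is a function $u\colon C\to\{0,1\}^\N$ such that each set $\{c:u_n(c)=i\}$ is a countable union of closed sets, and every open subset of $X$ containing
\[
Y=\{(c,q)\in X:q_n\neq u_n(c)\text{ for all }n\}
\]
contains a whole fibre $\{c\}\times Q$.
\end{lemma}

\begin{proof}
Enumerate a countable base of $X$, and for $c\in C$ let $U_c$ be the union of the basic sets whose index $j$ has $c_j=1$. Every open set is some $U_c$, and $\{(c,q):(c,q)\notin U_c\}$ is closed. Let $K_c$ be the set of $v\in\{0,1\}^\N$ for which there is a point $(c,q)\notin U_c$ with $|q_n-v_n|\geq1/2$ for all $n$. By compactness $\{(c,v):v\in K_c\}$ is closed. Let $u(c)$ be the lexicographically least element of $K_c$, or the zero sequence if $K_c$ is empty.

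For each finite word, the set of $c$ such that $K_c$ has an element beginning with that word is closed. So $\{c:u_n(c)=i\}$ is a finite Boolean combination of closed sets, and hence a countable union of closed sets. If $U_c$ does not contain $\{c\}\times Q$, then $K_c$ is nonempty, and a witness for $u(c)\in K_c$ is a point of $Y$ outside $U_c$.
\end{proof}

\subsection{Modules over a polynomial ring}
Let $B$ be the ring of continuous functions $C\to k$. Put $O_n=k[x_{n,0},x_{n,1}]$ and $S=B\otimes\bigotimes_{n\in\N}O_n$. This ring is countable, and it satisfies \pure{} by Lemma~\ref{lem-pure}.

Write each set $\{c:u_n(c)=i\}$ as a countable union of closed sets $C'$. For each resulting triple $(n,i,C')$, choose a decreasing sequence of clopen sets with intersection $C'$, and let $\chi_j\in B$ be their characteristic functions. Put $f_j=\chi_jx_{n,i}$, and form the localization
\[
G=S[f_0^{-1},f_1^{-1},\dots]=\varinjlim(S\xrightarrow{f_0}S\xrightarrow{f_1}\cdots).
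\]
List these countably many localizations as $G_0,G_1,\dots$, repeating each infinitely often.

Let $M_n$ be the cokernel of the diagonal embedding
\begin{equation}\label{eq-cech}
O_n\to O_n[x_{n,0}^{-1}]\oplus O_n[x_{n,1}^{-1}],
\end{equation}
and let $\theta_n\in M_n$ be the common class of $(1,0)$ and $(0,1)$. The map $O_n\to M_n$ with $1\mapsto\theta_n$ factors through each of the two localizations of $O_n$. For $\Omega\subseteq\N$ define the $S$-module
\[
W(\Omega)=B\otimes\bigotimes_{n\in\Omega}M_n\otimes\bigotimes_{n\notin\Omega}O_n,
\]
where infinite tensor products are formed with the base points $\theta_n$ and $1$. For disjoint sets we have $W(\Omega)\otimes^{\mathrm L}_SW(\Omega')\cong W(\Omega\cup\Omega')$. Partition $\N$ into infinite sets $\Omega_0,\Omega_1,\dots$, and put $W_m=W(\Omega_m)$ and $W_{\geq m}=W(\bigcup_{j\geq m}\Omega_j)$.

\begin{lemma}\label{lem-tensor}
Let $P$ be a complex of flat $S$-modules such that $G_j\otimes_SP$ is exact for all $j$. Then $W_m\otimes_SP$ is exact for all $m$.
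\end{lemma}

\begin{proof}
It suffices to prove this after localizing at a point $c\in C=\operatorname{Spec}B$. For each $n$, the complex $P_c[x_{n,u_n(c)}^{-1}]$ is a localization of some $G_j\otimes_SP$. So it is exact, and hence pure exact. Now $W_m$ is the direct limit of the $W(\Omega)$ for finite $\Omega\subseteq\Omega_m$. For $n\in\Omega_m\setminus\Omega$, the map $W(\Omega)\otimes_SP_c\to W(\Omega\cup\{n\})\otimes_SP_c$ factors through the exact complex $W(\Omega)\otimes_SP_c[x_{n,u_n(c)}^{-1}]$. So the direct limit is exact.
\end{proof}

The point of the construction is that the dual statement fails. The complex of sheaves used to show this is modelled on the Borel-Moore sheaf of the Hilbert cube, which has exact stalks but nontrivial global homology; see~\cite[6.5.4.8]{lurie}.

\begin{lemma}\label{lem-hom}
There is a complex $Z$ of $S$-modules with $\RHom_S(G_j,Z)=0$ for all $j$ and $\RHom_S(W_{\geq0},Z)\neq0$.
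\end{lemma}

\begin{proof}
Let $D_{n,i}=k[x_{n,i}^{\pm1}]/x_{n,i}k[x_{n,i}]$, regarded as an $O_n$-module on which the other variable acts as zero. Let $\mathcal M_n$ be the following complex of sheaves of $O_n$-modules on $[0,1]$. In degree one it is the constant sheaf $k$, with both variables acting as zero. In degree zero it is the sum of the skyscraper sheaves $D_{n,0}$ at $0$ and $D_{n,1}$ at $1$. The differential is $1\mapsto(1,1)$. Its complex of global sections is
\begin{equation}\label{eq-sections}
k\to D_{n,0}\oplus D_{n,1}.
\end{equation}
The cycle $\vartheta_n=(1,0)$ is killed by both variables and is not a boundary in~\eqref{eq-sections}.

Pull $\mathcal M_n$ back to $X$ along the coordinate $q_n$. Let $\mathcal T_N$ be the tensor product over $k$ of these pullbacks for $n\leq N$, and let $\mathcal T=\varinjlim\mathcal T_N$, with transition maps given by $\vartheta_{N+1}$. This is a complex of sheaves of $S$-modules, where $B$ acts by locally constant functions. The element $x_{n,i}$ acts as zero on the open set $q_n\neq i$. Let $Z$ be the complex of global sections of $\mathcal T|_Y$, taken degreewise.

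Let $G$ be the localization attached to $(n,i,C')$. At a point $(c,q)\in Y$, either $c\notin C'$ or $q_n\neq i$. In both cases there is a neighbourhood on which $f_j$ acts as zero for all large $j$. Therefore the map
\[
\prod_jZ\to\prod_jZ,\qquad(y_j)\mapsto(y_j-f_jy_{j+1})
\]
is bijective. Its inverse is given by the locally finite sums
\[
y_j=z_j+f_jz_{j+1}+f_jf_{j+1}z_{j+2}+\cdots.
\]
This says that $\RHom_S(G,Z)=0$.

The two-term complex~\eqref{eq-cech} resolves $M_n$. It maps to~\eqref{eq-sections} by the evident quotient maps, taking $(1,0)$ to $\vartheta_n$. Tensoring these maps gives a morphism $W_{\geq0}\to Z$ in the derived category of $S$. It takes the base point to the class of the section $\vartheta=\bigotimes_n\vartheta_n$. So it suffices to show that $\vartheta$ is not a boundary in $Z$.

We use two standard facts~\cite[II.3.3.1, II.4.12.1]{godement}. A section of a sheaf over any subset of a metrizable space extends to a neighbourhood, and on a compact Hausdorff space global sections commute with direct limits. Suppose $\vartheta$ is a boundary over $Y$. By the first fact it is a boundary over an open set containing $Y$, and so, by Lemma~\ref{lem-diagonal}, over a fibre $\{c\}\times Q$. By the second fact, $\vartheta_0\otimes\dots\otimes\vartheta_N$ is a boundary in the sections of $\mathcal T_N$ over this fibre, for some $N$. There the terms of $\mathcal T_N$ are finite sums of constant sheaves on faces of $Q$, and the faces are connected. So these sections form the tensor product of the complexes~\eqref{eq-sections} for $n\leq N$. No $\vartheta_n$ is a boundary, so this contradicts the K\"unneth formula.
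\end{proof}

\subsection{The ring}

\begin{theorem}\label{thm-countable}
There are a countable ring $R$ satisfying \pure, a countable right $R$-module $N$, and an exact complex $I$ of injective right $R$-modules such that $\Hom_R(N,I)$ is not exact.
\end{theorem}

\begin{proof}
For $a,b\in\N$ define $S$-modules
\[
R_{aa}=S,\quad R_{2m+1,2m+2}=S,\quad R_{2m,2m+1}=W_m,\quad R_{2m,2m+2}=G_m\otimes_SW_m,
\]
and $R_{ab}=0$ otherwise. Make $R_0=\bigoplus R_{ab}$ a matrix algebra in which the diagonal entries act by scalars and the only other nonzero products are
\[
R_{2m,2m+1}\times R_{2m+1,2m+2}\to R_{2m,2m+2},
\]
given by localization. Let $R=S\oplus R_0$ be the result of adjoining an identity, and let $e_a=1\in R_{aa}$.

Put $V_m=R_{2m,2m+1}\oplus R_{2m,2m+2}$. Then $V=\bigoplus V_m$ is an ideal of square zero, and $R=R'\oplus V$, where $R'$ is the subring formed by the remaining summands. For an $S$-module $L$, let $L\at a$ be the right module having $L$ at the vertex $a$ and zero elsewhere. There is an exact sequence of right modules annihilated by $V$,
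\begin{multline}\label{eq-V}
0\to W_m\at{2m+2}\to(W_m\otimes_Se_{2m+1}R)\oplus(G_m\otimes_SW_m)\at{2m+2}\\ \to V_m\to0.
\end{multline}

\emph{Step 1: $R$ satisfies \pure.} Let $F$ be an exact complex of flat left $R$-modules. Then $P^a=S\at a\otimes_RF$ is a complex of flat $S$-modules. The exact complex $e_{2m+1}F$ is an extension of $P^{2m+1}$ by $P^{2m+2}$. So it is pure exact over $S$, and $P^{2m+1}\simeq\Sigma P^{2m+2}$. Tensor~\eqref{eq-V} with $F$, and use $e_{2m}R/V_m=S\at{2m}$. In the derived category of $S$ we get
\begin{equation}\label{eq-recursion}
P^{2m}\simeq\Sigma\cone\bigl(W_m\otimes_SP^{2m+2}\to G_m\otimes_SW_m\otimes_SP^{2m+2}\bigr).
\end{equation}
It follows that $G_m\otimes_SP^{2m}$ is exact. Also, if $G_j\otimes_SP^{2m+2}$ is exact, then it is pure exact, and~\eqref{eq-recursion} shows that $G_j\otimes_SP^{2m}$ is exact. Each localization is listed infinitely often, so $G_j\otimes_SP^{2m}$ is exact for all $j$ and $m$. By Lemma~\ref{lem-tensor} and~\eqref{eq-recursion}, every $P^a$ is exact, and hence pure exact. Thus $L\at a\otimes_RF$ is exact for all $L$ and $a$.

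For any right module $M$, the submodule $MR_0$ is a directed union of finite extensions of modules $L\at a$. So $MR_0\otimes_RF$ is exact. The complex $F/R_0F=F/\bigoplus_ae_aF$ is an exact complex of flat $S$-modules, so $(M/MR_0)\otimes_RF$ is exact as well. Hence $M\otimes_RF$ is exact.

\emph{Step 2: the complex $I$.} Let $Z$ be as in Lemma~\ref{lem-hom}, and put $Z^m=\RHom_S(W_{\geq m},Z)$. Then $Z^0\neq0$, and adjunction gives
\[
\RHom_S(W_m,Z^{m+1})\cong Z^m,\qquad\RHom_S(G_m\otimes_SW_m,Z^{m+1})=0.
\]
Let $J$ be a K-injective complex of injective right $R'$-modules representing the product $\prod_m(\Sigma^{2m}Z^m)\at{2m}$. The modules $e_{2m+1}R=e_{2m+1}R'$ and $S\at{2m+2}=e_{2m+2}R'$ are projective over $R'$ and free over $S$, and $Je_{2m+1}$ is exact. So~\eqref{eq-V} gives
\[
\RHom_{R'}(V_m,J)\cong\Sigma^{-1}\RHom_S(W_m,\Sigma^{2m+2}Z^{m+1})\cong\Sigma^{2m+1}Z^m.
\]
The left action of $R'$ on $V_m$ is through the vertex $2m$. Taking the product over $m$, we obtain a quasi-isomorphism $\varphi\colon\Hom_{R'}(V,J)\to\Sigma J$ of complexes of right $R'$-modules.

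Let $I=\Hom_{R'}(R,J)$ as a graded right $R$-module. Its components are injective. Add to its usual differential the composite
\[
\Hom_{R'}(R,J)\to\Hom_{R'}(V,J)\xrightarrow{\varphi}J=\Hom_{R'}(R/V,J)\subseteq\Hom_{R'}(R,J).
\]
This composite is $R$-linear, because $V$ annihilates the two middle terms. It has degree $-1$, has square zero, and commutes with the usual differential. So $I$ becomes a complex of injective $R$-modules. Over $R'$ it is a suspension of the cone of $\varphi$, so it is exact. The subcomplex of $I$ annihilated by $V$ is $J$. Hence for $N=S\at0=e_0R'$ we have $\Hom_R(N,I)=Je_0\simeq Z^0$, which is not exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}\textnormal{(4)}]
Take $R$, $N$ and $I$ from Theorem~\ref{thm-countable}, and let $T=\tri{k}{N}{R}$. This countable ring satisfies \pure{} by Lemma~\ref{lem-pure}. So it satisfies (F), and all its exact complexes of projective left modules are contractible.

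Put $H=\Hom_R(N,I)$. By Section~\ref{subsec-triangular}, $(H,I)$ and $(H,0)$ are complexes of injective right $T$-modules. The cone $I'$ of the projection $(H,I)\to(H,0)$ is exact, since $I$ is. The module $E=(k,0)$ is injective, and $\Hom_T(E,(H,I))=0$ by adjunction. So $\Hom_T(E,I')\cong H$ is not exact, and $T$ fails (I).
\end{proof}

\end{document}
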